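\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spectra of weighted composition operators]{A symbol formula for the spectra of weighted composition operators on weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\mapsto u\cdot f\circ\varphi$ be a bounded operator on a weighted Bergman space of the upper half-plane, where $\varphi$ has no fixed point and its Denjoy--Wolff point is placed at infinity. We prove that the spectrum, with its holes filled in, is the polynomial hull of the union of two explicit sets. One is a disk whose radius is read off from Carleson constants. The other is the cluster set of the symbol $u(z)e^{i\xi(\varphi(z)-z)}$, $\xi\ge0$, along points whose hyperbolic displacement tends to zero. No regularity is required of $u$ or $\varphi$. We also find the spectrum itself, for every weight, when $\varphi$ is hyperbolic, a parabolic automorphism, or quasi-parabolic.
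\end{abstract}

\maketitle

\section{Introduction}

Write $\R^2_+=\{z=x+iy: y>0\}$. Fix $1\le p<\infty$ and $\alpha>-1$, and let $L^p_\alpha$ be the Lebesgue space on $\R^2_+$ with norm
$$
\|f\|=\Big(\int_{\R^2_+}|f(z)|^p\,y^\alpha\,dx\,dy\Big)^{1/p}.
$$
Its holomorphic elements form the \emph{weighted Bergman space} $A^p_\alpha$. A holomorphic function $u$ and a holomorphic self-map $\varphi$ of $\R^2_+$ define the \emph{weighted composition operator}
$$
Wf=W_{u,\varphi}f=u\cdot f\circ\varphi .
$$
Hu, Li, Shi and Wick \cite{HLSW} described the boundedness and compactness of $W$ by Carleson measures, kernel tests and sparse forms, for arbitrary $u$ and $\varphi$. We take up the next question in the same generality: what is the spectrum $\sigma(W)$?

For $u\equiv1$ this problem goes back to Kamowitz \cite{Kam} and Cowen \cite{Cow83}, who found disks, annuli, logarithmic spirals and regions between spirals; see \cite[Chapter 7]{CM} and \cite{GM}. For a general weight and a map without fixed points, the descriptions known to us assume some boundary regularity. They concern automorphisms \cite{Gun,HLNS,GZ1,OM}, hyperbolic maps \cite{HN}, maps that are nearly linear fractional or have uniformly convergent iterates \cite{Bou,CKTT}, and semigroups \cite{GZ2}. The work closest to ours is that of G\"ul \cite{Gul} on \emph{quasi-parabolic} maps $\varphi(z)=z+\psi(z)$, where $\psi$ is bounded and $\inf\im\psi>0$. When $u\equiv1$ and $\psi$ is quasicontinuous on the boundary, he showed that the essential spectrum on the Hardy space consists of $0$ and the spirals $e^{i\xi b}$, $\xi\ge0$, with $b$ a cluster value of $\psi$ at infinity.

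Our goal is one formula that covers every bounded $W$ whose map $\varphi$ has no fixed point. We may place the Denjoy--Wolff point at infinity. The identity
$$
W(e^{i\xi z})=u(z)e^{i\xi(\varphi(z)-z)}\,e^{i\xi z},\qquad \xi\ge0,
$$
suggests that $u(z)e^{i\xi(\varphi(z)-z)}$ is the symbol of $W$. Let $\calS$ be the set of its cluster values along points $z$ whose hyperbolic distance to $\varphi(z)$ tends to zero. The remaining points of $\R^2_+$ contribute a closed disk $\Delta_r$ centered at the origin, whose radius is the growth rate of the Carleson constants of $W^n$ at those points (Definition \ref{defsets}). The results are of two kinds.

\begin{enumerate}
\item[$(a)$] With $\widehat K$ denoting a compact set $K$ together with its holes, we always have
$$
\widehat{\sigma(W)}=\widehat{\Delta_r\cup\calS},
$$
and every approximate eigenvalue lies in $\Delta_r\cup\calS$ (Theorem \ref{main}). This is a statement of corona type: a pointwise lower bound for the symbol of $\lambda-W$ gives a lower bound for the operator. The usual symbol calculus is not available, because $u$ and $\varphi$ may oscillate at every scale.

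\item[$(b)$] In several cases we also determine the holes, again for every weight. If $\varphi$ is quasi-parabolic, then $\sigma(W)=\calS$ (Corollary \ref{quasi}), and holes do occur (Remark \ref{hole}). If $\varphi$ is hyperbolic or a parabolic automorphism, then $\sigma(W)$ is an annulus when $W$ is invertible and a disk when it is not (Theorem \ref{circular}).
\end{enumerate}

For a general parabolic map we do not decide which points of $\widehat{\sigma(W)}$ lie in holes of the spectrum. The lower bound in $(a)$ adapts two classical ideas: the study of a holomorphic function near a point of maximum modulus, from Wiman--Valiron theory \cite{Hay}, and the exponential weights of Agmon \cite{Agm}.

Section 2 collects estimates for $\varphi$ and for test functions. Section 3 localizes the Carleson embedding and defines $r$ and $\calS$. The main theorem is proved in Section 4, the exact spectra are found in Section 5, and Section 6 lists some questions that remain.

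We write $X\lesssim Y$ when $X\le CY$ with a constant independent of the functions and points involved, and $X\simeq Y$ when this holds in both directions. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Preliminary}

Put $\gamma=(\alpha+2)/p$ and $y_a=\im a$. Let $d$ be the distance of the hyperbolic metric $|dz|/y$, let $B_R(a)$ be its balls, and let $B(a)=B_1(a)$. We denote the iterates of $\varphi$ by $\varphi_n$ and set $u_n=\prod_{k<n}u\circ\varphi_k$, so that $W^nf=u_n\cdot f\circ\varphi_n$. The spectral radius is $\rho(W)$.

If $m$ is an automorphism of $\R^2_+$, then $f\mapsto(m')^\gamma f\circ m$ is an isometry of $A^p_\alpha$, and conjugation by it turns $W$ into a weighted composition operator with a conjugate map. The Cayley transform carries our results to the unit disk in the same way. Hence the following assumption, which is in force throughout, covers all maps without a fixed point:
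\begin{center}
\emph{$W$ is bounded on $A^p_\alpha$, and the Denjoy--Wolff point of $\varphi$ is $\infty$.}
\end{center}
By Wolff's lemma, $\psi(z):=\varphi(z)-z$ satisfies $\im\psi\ge0$. Either $\im\psi>0$ everywhere, or $\psi$ is a nonzero real constant and $\varphi$ is a parabolic automorphism. The limit $A=\lim_{y\to\infty}\varphi(iy)/(iy)\ge1$ exists, and $\im\varphi\ge Ay$. The map is \emph{hyperbolic} if $A>1$ and \emph{parabolic} if $A=1$.

\begin{defn}
Set
$$
q(z)=\frac{|\psi(z)|}{y},\qquad
s(z)=\frac{|\psi(z)|}{\sqrt{y\,\im\varphi(z)}}=2\sinh\frac{d(z,\varphi(z))}{2},\qquad
V_\eps=\{s<\eps\}.
$$
\end{defn}

Thus $\inf s>0$ exactly when $\varphi$ is hyperbolic. The norm of evaluation at $z$ on $A^p_\alpha$ is a constant multiple of $y^{-\gamma}$. Applying $W^*$ to these functionals gives
\begin{equation}\label{ubound}
|u(z)|\le\|W\|\,(1+q(z))^\gamma .
\end{equation}

The next estimates are of a kind familiar in iteration theory; compare \cite{Pom}.

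\begin{lem}\label{step}
\begin{enumerate}
\item[(i)] We have $s\circ\varphi\le s$ and $d(z,\varphi(z))\le s(z)\le q(z)$, and $q\le2s$ where $s\le1$. The functions $\log s$ and $\log q$ are $2$-Lipschitz for $d$, and $\log|\psi|$ is $1$-Lipschitz. Also $q(x+iy)$ is nonincreasing in $y$.
\item[(ii)] For small $\eps$, the map $\varphi$ is injective on $V_\eps$. On this set $\varphi'=1+O(s)$ and
$$
\log\frac{s(z)}{s(\varphi(z))}=\frac{\im\psi(z)}{y}-\re\psi'(z)+O(s(z)^2).
$$
\item[(iii)] For all $z$ and all $m\ge1$, we have $d(z,\varphi_m(z))\ge c\min\{1,s(z)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P=\im\psi/y\le q$. The Schwarz--Pick lemma for $\psi$ reads
\begin{equation}\label{SP}
|\psi(z)-\psi(w)|^2\le|z-w|^2P(z)P(w),\qquad |\psi'|\le P .
\end{equation}
So $\log|\psi|$ is $1$-Lipschitz, as are $\log y$ and $\log\im\varphi$. Together with $s^2=q^2/(1+P)$ and the Schwarz--Pick lemma for $\varphi$, this gives (i).

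Two points of $V_\eps$ with the same image $w$ lie in $B_\eps(w)$. This ball is convex, and $|\psi'|<1$ on it when $\eps$ is small, so the points coincide. Since $(\log\psi)''=O(y^{-2})$, Taylor's formula gives $\log|\psi(\varphi(z))/\psi(z)|=\re\psi'(z)+O(q^2)$. Harnack's inequality gives $P(\varphi(z))=P(z)(1+O(q))$. As $\im\varphi=(1+P)y$, the expansion in (ii) follows.

For (iii), put $z_k=\varphi_k(z)$ and suppose $d(z,z_m)\le1/10$. Then $\prod_{k<m}(1+P(z_k))\le e^{1/10}$, so $\sum_{k<m}P(z_k)\le1/9$. By \eqref{SP},
$$
\Big|\frac{\psi(z_{k+1})}{\psi(z_k)}-1\Big|\le\frac{P(z_k)+P(z_{k+1})}2 .
$$
Hence $|\psi(z_k)/\psi(z)-1|\le e^{1/9}-1<1/2$ for $k<m$. Summing, $|z_m-z|\ge m|\psi(z)|/2$, and so $d(z,z_m)\gtrsim q(z)$.
\end{proof}

The following function will supply our exponential weights. It varies slowly on the scale of one step of $\varphi$, and yet it tends to infinity.

\begin{lem}\label{agmon}
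For each $a\in\R^2_+$ there is a continuous function $D_a\ge0$ on $\{y\ge y_a\}$ such that $D_a(a)=0$ and:
\begin{enumerate}
\item[(i)] $|D_a(z)-D_a(w)|\le4|z-w|/|\psi(w)|$ whenever $|z-w|\le y_a/2$;
\item[(ii)] $q(a)D_a(z)\to\infty$ as $d(z,a)\to\infty$, uniformly in $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $z=\re a+y_a\zeta$ and use the Nevanlinna representation
$$
\frac{\psi(z)}{|\psi(a)|}=c_0+c_1\zeta+\int_\R\Big(\zeta+\frac{1+\zeta^2}{x-\zeta}\Big)d\mu(x).
$$
Here $c_0\in\R$, $c_1\ge0$ and $\mu\ge0$. Taking $\zeta=i$ shows that $|c_0|\le1$ and $c_1+\mu(\R)\le1$. If $\im\zeta\ge1$ and $|\zeta|=\varrho$, it follows that
$$
\frac{|\psi(z)|}{|\psi(a)|}\le M(\varrho):=2\varrho+4\varrho^2\int_\R\frac{d\mu(x)}{1+\big||x|-\varrho\big|}.
$$
Put $D_a(z)=q(a)^{-1}\int_1^{|\zeta|}d\varrho/M(\varrho)$. We have $M(\varrho)\le4M(\varrho')$ when $\varrho,\varrho'\ge1$ and $|\varrho-\varrho'|\le1/2$, which gives (i). Next, $\int_{2^k}^{2^{k+1}}M\le C(k+1)4^k$ with an absolute constant $C$. By the Cauchy--Schwarz inequality, $\int_{2^k}^{2^{k+1}}d\varrho/M\ge c/(k+1)$. The harmonic series diverges, which gives (ii).
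\end{proof}

Let $M_p(y,G)=(\int_\R|G(x+iy)|^pdx)^{1/p}$. If $G$ is holomorphic and $M_p(\cdot,G)$ is bounded on $[\delta,\infty)$ for every $\delta>0$, then $M_p(\cdot,G)$ is nonincreasing \cite[Chapter 11]{Dur}. We then say that $G$ has \emph{decreasing means}. By subharmonicity, every $G\in A^p_\alpha$ has this property.

Fix an integer $N>\gamma+1$ and set
$$
k_a(z)=\Big(\frac{y_a}{z-\bar a}\Big)^N .
$$
Then $|k_a(a)|=2^{-N}$, $|k_a|\simeq1$ on $B(a)$, and $\|k_a\|\simeq y_a^\gamma$.

\begin{lem}\label{test}
Let $\xi\ge0$. If $G$ has decreasing means and $\|e^{i\xi z}G\|\le L\|e^{i\xi z}k_a\|$, then $|G|\le CL$ on $B(a)$, where $C$ depends only on $p$, $\alpha$ and $N$.
\end{lem}

\begin{proof}
Let $I=\int_0^{y_a/6}e^{-p\xi y}y^\alpha dy$. For $w\in B(a)$ and $y\le y_a/6$, subharmonicity and the monotonicity of the means give $y_a|G(w)|^p\lesssim M_p(y,G)^p$. Hence $y_aI|G(w)|^p\lesssim\|e^{i\xi z}G\|^p$. On the other hand, $M_p(y,k_a)^p\simeq y_a(1+y/y_a)^{1-Np}$. Since $e^{-p\xi y}$ is nonincreasing and $Np>\alpha+2$, we get $\|e^{i\xi z}k_a\|^p\lesssim y_aI$.
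\end{proof}

\section{Carleson embedding}

The norm of $W^n$ is controlled by the Carleson constants
$$
\Lambda_n(a)=y_a^{-\gamma}\,\big\|\one_{\varphi_n^{-1}(B(a))}\,u_n\big\|,\qquad a\in\R^2_+ .
$$
We need a localized form of this standard fact, for which see \cite[Section 3]{HLSW}.

\begin{lem}\label{carleson}
We have $\Lambda_n(a)\le C\|W^n\|$. If $F\subset\R^2_+$ is a Borel set and $F^+$ is its hyperbolic $2$-neighborhood, then for all $g\in A^p_\alpha$,
$$
\big\|\one_{\varphi_n^{-1}(F)}W^ng\big\|\le C\sup_{a\in F}\Lambda_n(a)\,\|\one_{F^+}g\|.
$$
The constant $C$ does not depend on $n$ or $F$.
\end{lem}

\begin{proof}
The first claim follows by applying $W^n$ to $k_a$. For the second, take a maximal $1$-separated set $\{a_j\}$ in $F$. The balls $B(a_j)$ cover $F$, and
$$
\big\|\one_{\varphi_n^{-1}(B(a_j))}W^ng\big\|\le\Lambda_n(a_j)\,y_{a_j}^\gamma\sup_{B(a_j)}|g|\lesssim\Lambda_n(a_j)\,\|\one_{B_2(a_j)}g\|.
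$$
Sum the $p$-th powers, using the bounded overlap of the balls $B_2(a_j)$.
\end{proof}

\begin{defn}\label{defsets}
Let $\Lambda_{n,\eps}=\sup\{\Lambda_n(a):s(a)\ge\eps\}$, and put
$$
r=\lim_{\eps\to0}\ \limsup_{n\to\infty}\Lambda_{n,\eps}^{1/n},\qquad \Delta_r=\{\lambda\in\C:|\lambda|\le r\}.
$$
The \emph{symbol} of $W$ is the family of functions $v_\xi=ue^{i\xi\psi}$, $\xi\ge0$. Its \emph{cluster set} is
$$
\calS=\Big\{\lim_{j\to\infty}v_{\xi_j}(z_j):\ \xi_j\ge0,\ s(z_j)\to0,\ \text{the limit exists}\Big\}.
$$
\end{defn}

The set $\calS$ is compact by \eqref{ubound}, and it is empty when $\varphi$ is hyperbolic. Since $|v_\xi|\le|u|$, the operators $W_\xi=W_{v_\xi,\varphi}$ are bounded. They satisfy
\begin{equation}\label{intertwine}
W(e^{i\xi z}g)=e^{i\xi z}\,W_\xi g .
\end{equation}

\begin{lem}\label{radius}
We have $r\le\rho(W)$, with equality if $\varphi$ is hyperbolic or a parabolic automorphism.
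\end{lem}

\begin{proof}
The inequality and the hyperbolic case follow from Lemma \ref{carleson}. If $\psi$ is a real constant $b$, then $u$ is bounded by \eqref{ubound} and its derivation, because $\im\varphi=y$. The maximum principle and subharmonicity give
$$
\|W^n\|\le\sup|u_n|=\sup_{y\le1}|u_n(z)|\lesssim\sup_{y\le1}\Lambda_n(z+nb)\le\Lambda_{n,|b|}. \qedhere
$$
\end{proof}

\section{The Spectrum and the Symbol}

We can now state the main result. Recall that $\widehat K$, the union of $K$ and the bounded components of its complement, is the polynomial hull of $K$.

\begin{thm}\label{main}
Let $1\le p<\infty$ and $\alpha>-1$. Let $W=W_{u,\varphi}$ be bounded on $A^p_\alpha$, where $\varphi$ has Denjoy--Wolff point $\infty$. Then
$$
\sigma_{\mathrm{ap}}(W)\subset\Delta_r\cup\calS\subset\widehat{\sigma(W)},
$$
where $\sigma_{\mathrm{ap}}$ is the approximate point spectrum. Consequently
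$$
\widehat{\sigma(W)}=\widehat{\Delta_r\cup\calS}.
$$
\end{thm}

The last identity follows from the two inclusions, since $\partial\sigma(W)\subset\sigma_{\mathrm{ap}}(W)$. The inclusions are Propositions \ref{symbolin}, \ref{diskin} and \ref{lower} below. We record one consequence first.

\begin{cor}\label{specrad}
If $\varphi$ is parabolic, then $\rho(W)=\max\big\{r,\ \limsup_{s(z)\to0}|u(z)|\big\}$.
\end{cor}

\subsection{The cluster set}

\begin{prop}\label{symbolin}
We have $\calS\subset\widehat{\sigma(W)}$.
\end{prop}

\begin{proof}
Let $s(a_j)\to0$ and $v_{\xi_j}(a_j)\to\zeta$. Let $Q$ be a polynomial, and put $G_j=Q(W_{\xi_j})k_{a_j}\in A^p_\alpha$. By \eqref{intertwine} and Lemma \ref{test}, $|G_j(a_j)|\le C\|Q(W)\|$.

The functions $v_{\xi_j}$ and $k_{a_j}$ are bounded on $B(a_j)$ uniformly in $j$, and $d(a_j,\varphi_l(a_j))\to0$ for each $l$. Cauchy's estimates therefore give $v_{\xi_j}(\varphi_l(a_j))\to\zeta$ and $k_{a_j}(\varphi_l(a_j))\to(2i)^{-N}$. Thus $G_j(a_j)\to(2i)^{-N}Q(\zeta)$.

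We conclude that $|Q(\zeta)|\le C\|Q(W)\|$ with $C$ independent of $Q$. Applying this to the powers of $Q$ yields $|Q(\zeta)|\le\rho(Q(W))=\max_{\sigma(W)}|Q|$.
\end{proof}

\subsection{The disk}

Here the idea is to isolate a single coefficient of a polynomial in $W$, by test functions that vanish at the other points of an orbit.

\begin{prop}\label{diskin}
We have $\Delta_r\subset\widehat{\sigma(W)}$.
\end{prop}

\begin{proof}
Suppose first that $r=0$. In the two cases of Lemma \ref{radius} we have $\sigma(W)=\{0\}$. In the other cases $\inf s=0$ and $\im\psi>0$, so $0\in\calS$ and Proposition \ref{symbolin} applies.

Now let $0<\eta<r$. Choose $\eps$ so that $\Lambda_{n,\eps}>(r-\eta)^n$ for infinitely many $n$. For such an $n\ge2$, choose $a$ with $s(a)\ge\eps$ and $\Lambda_n(a)>(r-\eta)^n$. Put
$$
E=\varphi_n^{-1}(B(a)),\qquad b(z)=\frac{z-a}{z-\bar a}.
$$
The constants below may depend on $\eps$ and $\eta$, but not on $n$ or $a$.

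Fix $z\in E$, and write $z_j=\varphi_j(z)$ and $w_j=b(z_j)$. Then $|w_n|<1/2$. For any $R$, the points $z_j$ in $B_R(z_n)$ satisfy $s(z_j)\ge e^{-2-2R}\eps$. By Lemma \ref{step}(iii) they are separated from each other by a constant depending only on $\eps$ and $R$, so their number is bounded. The other points are at pseudohyperbolic distance at least $\tanh(R/2)$ from $z_n$. Taking $R$ large, we get
$$
\prod_{0\le j\le2n,\ j\ne n}\Big|\frac{w_n-w_j}{1-\bar w_jw_n}\Big|\ge ce^{-\eta n}.
$$
With $\varrho=1-1/n$, define
$$
H(w)=\prod_{0\le j\le2n,\ j\ne n}\frac{\varrho(w-w_j)}{1-\varrho^2\bar w_jw}=\sum_{m\ge0}h_mw^m .
$$
Since $|H|\le1$ for $|w|\le1/\varrho$, we have $|h_m|\le\varrho^m$. At $w=w_n$, each factor has modulus at least $\varrho/(1+2/n)$ times the corresponding factor in the previous product. Hence $|H(w_n)|\ge ce^{-\eta n}$.

Let $Q$ be a nonconstant polynomial, let $k=\lfloor n/\deg Q\rfloor$, and write $Q(\zeta)^k=\sum_{l\le n}c_l\zeta^l$. For $0\le l\le n$, the polynomial $\zeta^{n-l}Q(\zeta)^k$ has degree at most $2n$, and its coefficient of $\zeta^n$ is $c_l$. Because $H$ vanishes at $w_j$ for $j\ne n$,
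$$
\sum_{m\ge0}h_m\,\big[W^{n-l}Q(W)^k(k_ab^m)\big](z)=c_l\,u_n(z)\,k_a(z_n)\,H(w_n).
$$
It follows that, at every point of $E$,
$$
|c_l|\,|u_n|\le Ce^{\eta n}\sum_{m\ge0}\varrho^m\,\big|W^{n-l}Q(W)^k(k_ab^m)\big|.
$$
On $\varphi_{n-l}(E)$ we have $s\ge e^{-2}\eps$, and $\Lambda_{j,e^{-2}\eps}\le C(r+\eta)^j$ for all $j\ge0$. Take norms over $E$ and use Lemma \ref{carleson}, together with $\|k_ab^m\|\lesssim y_a^\gamma$ and $\sum\varrho^m=n$. The result is
$$
|c_l|(r-\eta)^n\le Cn\,e^{\eta n}(r+\eta)^{n-l}\,\|Q(W)^k\|.
$$
Summing over $l$,
$$
\max_{\Delta_r}|Q|^k\le\sum_{l\le n}|c_l|(r+\eta)^l\le Cn^2e^{\eta n}\Big(\frac{r+\eta}{r-\eta}\Big)^n\|Q(W)^k\|.
$$
Take $k$-th roots, let $n\to\infty$, and then let $\eta\to0$. This gives $\max_{\Delta_r}|Q|\le\rho(Q(W))=\max_{\sigma(W)}|Q|$.
\end{proof}

\subsection{The lower bound}

It remains to prove the following estimate.

\begin{prop}\label{lower}
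If $\lambda\notin\Delta_r\cup\calS$, then $\|g\|\le C\|(\lambda-W)g\|$ for all $g\in A^p_\alpha$.
\end{prop}

By Lemma \ref{radius} we may assume that $\varphi$ is parabolic and $\im\psi>0$. Throughout this subsection $\lambda$ is fixed, $t=|\lambda|>r$, and $f=\lambda g-u\cdot g\circ\varphi$.

The proof plays two exponentials against each other. Recovering $g$ from its restriction to $V_\eps$ costs a factor $e^{C/\eps}$. On $V_\eps$, however, $g$ is controlled by $f$ up to an error $e^{-L/\eps}\|g\|$, where $L$ is as large as we wish. The next lemma is responsible for the first factor.

\begin{lem}\label{lyap}
There are $\eta\in(0,t)$, $K>0$ and $\eps_0>0$ such that, at each $z\in V_{\eps_0}$:
\begin{enumerate}
\item[(i)] either $|u(z)|\le t-\eta$ or $\im\psi(z)\ge\eta|\psi(z)|$;
\item[(ii)] $|u(z)|\le\big(t-\frac\eta2\big)\exp\big(\frac K{s(\varphi(z))}-\frac K{s(z)}\big)$.
\end{enumerate}
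\end{lem}

\begin{proof}
If (i) fails for all $\eta$ and $\eps_0$, there are $z_j$ with
$$
s(z_j)\to0,\qquad\liminf|u(z_j)|\ge t,\qquad0<\im\psi(z_j)=o(|\psi(z_j)|).
$$
The curve $\xi\mapsto v_\xi(z_j)$ is a logarithmic spiral from $u(z_j)$ to $0$. In one turn its modulus changes by a factor that tends to $1$. So it passes within $o(1)$ of $\lambda$, and $\lambda\in\calS$, a contradiction.

Fix $\eta$ as in (i). We claim that, when $s(z)$ is small enough,
\begin{equation}\label{strict}
|u(z)|\ge t-\frac\eta2\quad\Longrightarrow\quad\frac{\im\psi(z)}y-\re\psi'(z)\ge c\,q(z).
\end{equation}
The left side of the last inequality is nonnegative by \eqref{SP}. So if the claim fails, there are $z_j=x_j+iy_j$ with $s(z_j)\to0$ and $|u(z_j)|\ge t-\eta/2$ at which it is $o(q(z_j))$. By Lemma \ref{step}(i) and \eqref{ubound}, we may assume that
$$
\frac{\psi(x_j+y_j\zeta)}{|\psi(z_j)|}\to\tilde\psi(\zeta),\qquad u(x_j+y_j\zeta)\to\tilde u(\zeta)
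$$
locally uniformly on $\R^2_+$. Here $|\tilde u|\le\|W\|$ and $\im\tilde\psi\ge0$, and the alternative (i) holds for $\tilde u,\tilde\psi$ at every point. In particular $\re\tilde\psi'(i)=\im\tilde\psi(i)\ge\eta$.

The case of equality in the Schwarz--Pick lemma now gives $\tilde\psi(\zeta)=c_1(\zeta-x_0)$ with $c_1>0$ and $x_0\in\R$. By (i), $|\tilde u|\le t-\eta$ on two sectors with vertex $x_0$ that adjoin the two halves of the real axis. As $\tilde u$ is bounded, the same bound holds on all of $\R^2_+$. This contradicts $|\tilde u(i)|\ge t-\eta/2$, and \eqref{strict} is proved.

By \eqref{strict} and Lemma \ref{step}(ii), after decreasing $\eps_0$, we have
$$
\frac1{s(\varphi(z))}-\frac1{s(z)}\ge\frac1{s(z)}\log\frac{s(z)}{s(\varphi(z))}\ge c
$$
at those $z\in V_{\eps_0}$ where $|u(z)|\ge t-\eta/2$. The left side is nonnegative at all other points. Since $u$ is bounded on $V_{\eps_0}$, (ii) holds for large $K$.
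\end{proof}

The symbol enters through the behavior of $g$ near a point where $|g|$ is almost maximal over a half-disk.

\begin{lem}\label{maxpoint}
There is $\kappa>0$ with the following property. Let $g$ be holomorphic on $\R^2_+$, let $s(w)\le\kappa$, and put
$$
E_w=\{z:\im z\ge\im w,\ |z-w|\le|\psi(w)|/\kappa\}.
$$
If $|g(z)|\le|g(w)|\exp\big(4\kappa|z-w|/|\psi(w)|\big)$ on $E_w$, then $|g(w)|\le\kappa^{-1}\sup_{E_w}|f|$.
\end{lem}

\begin{proof}
Suppose that $g_j,w_j$ is a counterexample for $\kappa=1/j$. Put $z=w_j+|\psi(w_j)|\zeta$ and $G_j(\zeta)=g_j(z)/g_j(w_j)$. For $\im\zeta\ge0$ and $|\zeta|\le j$, we have
\begin{equation}\label{rescaled}
|G_j(\zeta)|\le e^{4|\zeta|/j},\qquad
\Big|\lambda G_j(\zeta)-u(z)\,G_j\Big(\zeta+\frac{\psi(z)}{|\psi(w_j)|}\Big)\Big|\le\frac1j .
\end{equation}
The functions $u$ and $\psi/|\psi(w_j)|$ are uniformly bounded on $B(w_j)$, and $q(w_j)\to0$. Along a subsequence they therefore converge, locally uniformly in $\zeta$, to constants $u_0$ and $b$ with $|b|=1$. We may also assume that $G_j\to G$ on the open half-plane, where $|G|\le1$.

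Taking $\zeta=0$ in \eqref{rescaled} shows that $|u_0|\ge t$. So $\im b>0$ by Lemma \ref{lyap}(i). Passing to the limit in \eqref{rescaled}, we obtain
$$
G(b)=\lambda/u_0\ne0,\qquad\lambda G(\zeta)=u_0G(\zeta+b)\quad(\im\zeta>0).
$$
Let $\xi_k=\xi_0+2\pi k/b$, $k\in\Z$, be the complex solutions of $u_0e^{i\xi b}=\lambda$. None of them lies in $[0,\infty)$, because $u_0e^{i\xi b}\in\calS$ for $\xi\ge0$.

The function $G(\zeta)e^{-i\xi_k\zeta}$ has period $b$, so its mean $m_k$ over the segment $[\zeta,\zeta+b]$ does not depend on $\zeta$. We have $|m_k|\le C_k|e^{-i\xi_k\zeta}|$, and the infimum of the right side over $\R^2_+$ is zero because $\xi_k\notin[0,\infty)$. Hence all $m_k$ vanish. They are the Fourier coefficients of $G(\zeta)e^{-i\xi_0\zeta}$, so $G\equiv0$. This is a contradiction.
\end{proof}

\begin{lem}\label{local}
For every $L>0$ there are $R,\eps_1>0$ such that, for all holomorphic $g$ and all $a\in V_{\eps_1}$,
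$$
|g(a)|\le\kappa^{-1}\sup_{B_R(a)}|f|+e^{-L/q(a)}\sup_{B_R(a)}|g|.
$$
\end{lem}

\begin{proof}
By Lemma \ref{agmon}(ii), choose $R$ so that $\kappa D_a\ge L/q(a)$ outside $B_{R-1}(a)$, for every $a$. Let $w$ maximize $|g|e^{-\kappa D_a}$ on $\overline{B_R(a)}\cap\{y\ge y_a\}$. Then
$$
|g(a)|\le|g(w)|e^{-\kappa D_a(w)}.
$$
If $w\notin B_{R-1}(a)$, we are done. Otherwise $s(w)\le e^{2R}s(a)$ and $|\psi(w)|\le e^Rq(a)y_a$. For small $\eps_1$ this gives $s(w)\le\kappa$ and $|\psi(w)|/\kappa\le y_a/2$. Then $E_w$ lies in $B_R(a)\cap\{y\ge y_a\}$. The maximality of $w$ and Lemma \ref{agmon}(i) give the hypothesis of Lemma \ref{maxpoint}, and so $|g(a)|\le|g(w)|\le\kappa^{-1}\sup_{B_R(a)}|f|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
By Lemma \ref{step}, we may decrease $\eps_0$ so that $s\circ\varphi\ge s/2$ on $V_{\eps_0}$, and so that the change of variables formula gives
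\begin{equation}\label{change}
\Big(t-\frac\eta2\Big)\|\one_U\cdot h\circ\varphi\|\le\Big(t-\frac\eta4\Big)\|\one_{\varphi(U)}h\|
\end{equation}
for all open or Borel sets $U\subset V_{\eps_0}$ and all measurable $h$.

\emph{Step 1.} Let $\eps'=e^{-4}\eps_0$, so that $V_{\eps'}^+\subset V_{\eps_0}$. Since $t>r$, we can fix $n$ with $C\Lambda_{n,\eps'}\le t^n/2$, where $C$ is the constant in Lemma \ref{carleson}. We have
$$
\lambda^ng=W^ng+\sum_{k<n}\lambda^{n-1-k}W^kf .
$$
Apply Lemma \ref{carleson} to $V_{\eps'}$ and to its complement. The complement contributes at most $t^n\|g\|/2$ to $\|W^ng\|$. Therefore
$$
\|g\|\lesssim\|f\|+\|\one_{V_{\eps_0}}g\|.
$$

\emph{Step 2.} Let $0<\eps<\eps_0$, $U=V_{\eps_0}\setminus V_\eps$ and $h=e^{K/s}|g|$. By Lemma \ref{lyap}(ii),
$$
t\,h\le\Big(t-\frac\eta2\Big)h\circ\varphi+e^{K/\eps}|f|\qquad\text{on }U.
$$
Moreover, $\varphi(U)\subset U\cup(V_\eps\setminus V_{\eps/2})$. By \eqref{change}, and since $\|\one_Uh\|<\infty$,
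$$
\frac\eta4\|\one_Uh\|\le te^{2K/\eps}\|\one_{V_\eps}g\|+e^{K/\eps}\|f\|.
$$
Together with Step 1, this gives a constant $C_1$, independent of $\eps$, such that
\begin{equation}\label{cost}
\|g\|\le C_1e^{2K/\eps}\big(\|f\|+\|\one_{V_\eps}g\|\big).
\end{equation}

\emph{Step 3.} Apply Lemma \ref{local} with $L=5K$. By subharmonicity, $a\mapsto\sup_{B_R(a)}|g|$ has norm at most $C_R\|g\|$, and likewise for $f$. For small $\eps$ we have $q\le2\eps$ on $V_\eps$, and hence
$$
\|\one_{V_\eps}g\|\le C_2\big(\|f\|+e^{-5K/(2\eps)}\|g\|\big)
$$
with $C_2$ independent of $\eps$. Insert this in \eqref{cost} and choose $\eps$ so small that $C_1C_2e^{-K/(2\eps)}\le1/2$. We obtain $\|g\|\lesssim\|f\|$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Exact spectra}

In this section we remove the hulls from Theorem \ref{main} for several classes of maps. The weight $u$ remains arbitrary.

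\subsection{Bounded displacement}

\begin{thm}\label{bounded}
Suppose that $\psi$ is bounded on some half-plane $\{y\ge y_1\}$. Then $\calS\subset\sigma(W)$. If $|\psi|$ is also bounded away from zero on that half-plane, then
$$
\sigma(W)\cup\Delta_r=\calS\cup\Delta_r .
$$
\end{thm}

\begin{proof}
Let $\lambda\notin\sigma(W)$ and $T=(\lambda-W)^{-1}$. For $f\in A^p_\alpha$ and $\xi\ge0$, put
$$
T_\xi f=e^{-i\xi z}\,T(e^{i\xi z}f).
$$
The function $G=T_\xi f$ solves $\lambda G-v_\xi\cdot G\circ\varphi=f$, which we write as
\begin{equation}\label{eqG}
(\lambda-v_\xi)G=v_\xi\,(G\circ\varphi-G)+f .
\end{equation}
Call $\xi$ \emph{admissible} if $T_\xi f$ has decreasing means for every $f\in A^p_\alpha$. Certainly $0$ is admissible.

Suppose that $\xi$ is admissible, and take $f=k_a$. Lemma \ref{test} gives $|G|\le C\|T\|$ on $B(a)$, and so $|G(\varphi(a))-G(a)|\le C\|T\|s(a)$ when $s(a)$ is small. Evaluating \eqref{eqG} at $a$, we find $c,\eps>0$, independent of $\xi$, such that
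\begin{equation}\label{nonres}
|\lambda-v_\xi|\ge c\qquad\text{on }V_\eps .
\end{equation}

Now let $f$ be arbitrary. The set $V_\eps$ contains a half-plane, on which $\psi$ and $u$ are bounded. For large $L$, Cauchy's estimate gives
$$
|G(\varphi(z))-G(z)|^p\lesssim L^{-p-2}\int_{|w-z|\le L}|G(w)|^p\,dA(w)
$$
when $y$ is large, where $dA$ is area measure. Integrating in $x$, we get $M_p(y,G\circ\varphi-G)\lesssim L^{-1}M_p(y-L,G)$. By \eqref{eqG} and \eqref{nonres}, there is an $L$, independent of $\xi$, such that
\begin{equation}\label{recur}
M_p(y,T_\xi f)\le\tfrac14M_p(y-L,T_\xi f)+CM_p(y,f)\qquad\text{for all large }y .
\end{equation}
Let $0\le h\le1/(2L)$, and apply \eqref{recur} to $e^{ihz}f$ in place of $f$. Since $T_\xi(e^{ihz}f)=e^{ihz}T_{\xi+h}f$, we obtain
$$
M_p(y,T_{\xi+h}f)\le\tfrac12M_p(y-L,T_{\xi+h}f)+CM_p(y,f).
$$
These means are locally bounded in $y>0$, so they are bounded for large $y$, and $\xi+h$ is admissible. Thus every $\xi\ge0$ is admissible, and \eqref{nonres} shows that $\lambda\notin\calS$.

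For the second statement, let $\lambda\notin\Delta_r\cup\calS$. By Lemma \ref{radius} we may assume $\im\psi>0$. Since $q$ is nonincreasing on vertical lines, $s(z)\to0$ is now equivalent to $y\to\infty$. Consider the weights
$$
v=(1-\tau)v_\xi+\tau v_{\xi+h},\qquad 0\le\tau\le1,\quad\xi\ge0 .
$$
As $|v|\le|u|$, the operator $W_{v,\varphi}$ is bounded and its disk is contained in $\Delta_r$. As $|v-v_\xi|\le Ch$ for large $y$, its cluster set lies within distance $Ch$ of $\calS$. Fix $h>0$ so small that $Ch<\operatorname{dist}(\lambda,\calS)$. By Proposition \ref{lower}, all the operators $\lambda-W_{v,\varphi}$ are bounded below.

For fixed $\xi$ these operators depend continuously on $\tau$ in norm, so either all or none of them are surjective. It is therefore enough to show that $\lambda-W_{mh}$ is invertible for one integer $m$. By Lemma \ref{lyap}(i) and the lower bound on $|\psi|$, we have $\limsup_{y\to\infty}|v_{mh}|<|\lambda|$ for large $m$. Corollary \ref{specrad} then gives $\rho(W_{mh})<|\lambda|$.
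\end{proof}

\begin{cor}\label{quasi}
Suppose that $\psi$ is bounded and $\inf\im\psi>0$. Then $W$ is bounded for every $u\in H^\infty$. Whenever $W$ is bounded,
$$
\sigma(W)=\Big\{\lim_{j\to\infty}u(z_j)e^{i\xi_j\psi(z_j)}:\ \xi_j\ge0,\ \im z_j\to\infty\Big\}.
$$
\end{cor}

\begin{proof}
Let $\delta=\inf\im\psi$. The mean value inequality on the disk of radius $\delta$ about $\varphi(z)$ gives $M_p(y,g\circ\varphi)\lesssim M_p(y,g)$ for $g\in A^p_\alpha$. This proves the first claim. Next, $y$ is bounded on $\{s\ge\eps\}$, while $\im\varphi_n\ge n\delta$. So $\Lambda_{n,\eps}=0$ for large $n$, and $r=0$. Since $0\in\calS$, Theorem \ref{bounded} gives $\sigma(W)=\calS$.
\end{proof}

For example, if $\varphi(z)=z+i$ and $u\in H^\infty$, then $\sigma(W)$ is the union of the segments from $0$ to the cluster values of $u$ as $y\to\infty$.

\begin{rem}\label{hole}
The spectrum of a noninvertible $W$ can have holes. For large $M$, the function
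$$
\vartheta(z)=\pi+\pi\sin\big(\log\log(M-iz)\big)
$$
takes its values close to $[0,2\pi]$, and this interval is its cluster set as $y\to\infty$. Put $\psi=e^{i(\pi/3+\vartheta/6)}$ and $u=\exp(e^{i\vartheta})$. By Corollary \ref{quasi},
$$
\sigma(W)=\{0\}\cup\big\{\exp\big(e^{i\theta}+i\xi e^{i(\pi/3+\theta/6)}\big):0\le\theta\le2\pi,\ \xi\ge0\big\}.
$$
This set contains the curve $\exp(e^{i\theta})$, which surrounds the point $1$. Suppose that the exponent lies in $2\pi i\Z$. Its real part vanishes, so $\xi\le2/\sqrt3$, and then the exponent must be $0$. This forces $\pi/6+5\theta/6\in2\pi\Z$, which is impossible. Hence $1$ lies in a hole of $\sigma(W)$.
\end{rem}

\subsection{Hyperbolic maps and parabolic automorphisms}

We use the linear fractional model \cite[Theorem 3.2]{Cow81} in the following form. If $\varphi$ is hyperbolic, there is a holomorphic $h:\R^2_+\to\R^2_+$ with $h\circ\varphi=Ah$ that is injective on a set in which every orbit eventually stays. In particular, $h(z)=h(z')$ implies $\varphi_n(z)=\varphi_n(z')$ for some $n$. The use of $h$ to obtain rotation invariance is due to Cowen \cite{Cow83}.

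\begin{thm}\label{circular}
Let $\varphi$ be hyperbolic or a parabolic automorphism. If $W$ is not invertible, then $\sigma(W)=\Delta_r$. If $W$ is invertible, then
$$
\sigma(W)=\{\lambda:\rho(W^{-1})^{-1}\le|\lambda|\le r\}.
$$
\end{thm}

\begin{proof}
By Lemma \ref{radius}, it suffices to show that $\sigma(W)$ is rotation invariant and that no circle $|\lambda|=t$ separates it.

\emph{Rotation invariance.} If $\varphi$ is hyperbolic, multiplication by $h^{i\tau}$, $\tau\in\R$, is invertible on $A^p_\alpha$ and conjugates $W$ to $A^{i\tau}W$.

If $\psi$ is a real constant $b$, then $W_\xi=e^{i\xi b}W$. Let $\lambda\notin\sigma(W)$. By \eqref{intertwine}, $\lambda-W_\xi$ is injective. For $f\in A^p_\alpha$, integrate the $p$-th power of \eqref{recur} against $y^\alpha dy$ over intervals $[y_2,Y]$, with $y_2$ large and fixed. The first term on the right can be absorbed, up to a quantity independent of $Y$, and so $T_\xi f\in A^p_\alpha$. Thus $\lambda-e^{i\xi b}W$ is invertible for all $\xi\ge0$.

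\emph{No separating circle.} Suppose that the circle $|\lambda|=t$ misses $\sigma(W)$, and that the Riesz projection $\Pi$ for the part of $\sigma(W)$ outside it is nonzero. We must show that $\Pi=I$. We have
$$
\ker\Pi=\{f:t^{-n}\|W^nf\|\to0\},\qquad
\ran\Pi=\{f:f=W^nf_n\text{ with }\sup_nt^n\|f_n\|<\infty\}.
$$
Since $W^n(mf)=(m\circ\varphi_n)W^nf$, the kernel is invariant under multiplication by every $m\in H^\infty$.

It is enough to prove the same for the range. Indeed, $\Pi$ then commutes with all these multiplications. The $H^\infty$-multiples of $e=(z+i)^{-2\gamma}$ are dense in $A^p_\alpha$, so $\Pi$ is multiplication by the holomorphic function $(\Pi e)/e$. This function is idempotent and nonzero, and so it equals $1$.

If $\varphi$ is an automorphism, the invariance of the range follows from $mf=W^n\big((m\circ\varphi_n^{-1})f_n\big)$. So let $\varphi$ be hyperbolic. For $F\in H^\infty$, the identity $F(h)f=W^n\big(F(A^{-n}h)f_n\big)$ shows that $\Pi$ commutes with multiplication by $F(h)$.

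Fix a nonzero $g\in\ran\Pi$. For every $f\in\ran\Pi$ and every $n$ we have $f/g=(f_n/g_n)\circ\varphi_n$. Hence $f/g=\Psi\circ h$ for a meromorphic function $\Psi$ on $h(\R^2_+)$. Let $w\in h(\R^2_+)$ not be a pole of $\Psi$, and put $\beta=(h-w)/(h-\bar w)$. The function
$$
k=\frac{f-\Psi(w)g}{\beta}
$$
is holomorphic. It satisfies $|k|\lesssim|g|$ where $|\beta|$ is small and $|k|\lesssim|f|+|g|$ elsewhere, so $k\in A^p_\alpha$. For $m\in H^\infty$ we get $\Pi(mf)-\Psi(w)\Pi(mg)=\beta\,\Pi(mk)$, which vanishes where $h=w$. As $w$ varies, this gives
\begin{equation}\label{module}
\Pi(mf)=\frac fg\,\Pi(mg),\qquad f\in\ran\Pi,\quad m\in H^\infty .
\end{equation}

Define $Jm=\Pi(mg)/g$. The invariance of $\ker\Pi$ gives $\Pi(m_1m_2g)=\Pi(m_1\Pi(m_2g))$. By \eqref{module}, $J$ is therefore multiplicative, and $J1=1$. Let $m_0=(z-i)/(z+i)$. Since $(Jm_0)^ng=\Pi(m_0^ng)\to0$, we have $|Jm_0|<1$ off the zeros of $g$. So $Jm_0=m_0\circ\chi$ for a holomorphic self-map $\chi$ of $\R^2_+$. Every $m\in H^\infty$ is a bounded pointwise limit of polynomials in $m_0$, and hence $Jm=m\circ\chi$.

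Taking $m=m_0\circ h$ gives $h\circ\chi=h$, so $\chi$ is not constant. Also $\chi$ is a function of $h$, because $Jm_0$ is. Therefore $\chi\circ\chi=\chi$. Thus $\chi$ is the identity on its open range, and hence everywhere. This says that $\Pi(mg)=mg$ for all $m\in H^\infty$, as required.
\end{proof}

\section{Further remarks}

We close with three questions that the results above leave open.

\begin{enumerate}
\item[$(a)$] Does the identity $\sigma(W)\cup\Delta_r=\calS\cup\Delta_r$ hold for every parabolic map? Theorem \ref{main} gives it up to holes, and Theorem \ref{bounded} gives it when $|\psi|\simeq1$ on a half-plane. For parabolic non-automorphisms with $r>0$, we have also not determined which points of $\Delta_r$ belong to the spectrum.

\item[$(b)$] Is there a version of Theorem \ref{main} for Hardy spaces? Lemmas \ref{lyap}--\ref{local} are pointwise statements and would carry over. Lemma \ref{carleson} and Proposition \ref{diskin} use that the Bergman norm is a sum over hyperbolic balls, and they would have to be replaced.

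\item[$(c)$] Boundedness and compactness are also characterized on the unit ball of $\C^n$ in \cite{HLSW}. What is the right symbol there? On the Siegel half-space the exponentials $e^{i\xi z}$ give way to representations of the Heisenberg group, so one expects the symbol to be operator valued.
\end{enumerate}

\end{document}
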